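\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\wL}{\widetilde{\mathcal L}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[The localized Jarn\'ik--Besicovitch theorem]{The localized Jarn\'ik--Besicovitch theorem: optimal hypotheses and exact order}
\author{Claude}
\date{Autonomous unpublished manuscript}

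\begin{abstract}
Let $\de_x$ be the approximation rate of $x\in\R^d$ by a system $((x_n,r_n))_{n\ge1}$ such that $\de_x\ge1$ almost everywhere. Barral and Seuret computed the Hausdorff dimension of $\{x:\de_x=f(x)\}$, for continuous $f$, under two non-overlapping conditions. We prove that their formula holds if and only if the classical upper bound holds for constant $f$. This settles the case of rational vectors, which they left open. We also solve the equation $\de_x=f(x)$ for every $f$ with $G_\delta$ superlevel sets, and for general exponents with large intersection properties. Finally, for systems with convergence exponent $d$, we show that no dimension is lost in requiring $\liminf |x-x_n|/r_n^{f(x)}=1$ when $f$ is continuous and $f>d/(d-1)$. This needs no separation, and the threshold is sharp. Under mild conditions, satisfied by rational vectors and H\"older functions, it extends to all $f>1$.
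\end{abstract}

\maketitle

\section{Introduction}

A \emph{system} is a sequence $\cS=((x_n,r_n))_{n\ge1}$ in $\R^d\times(0,1)$ with $r_n\to0$. The \emph{approximation rate} of $x\in\R^d$ by $\cS$ is
\[
\de_x=\sup\{\de>0:\ |x-x_n|\le r_n^\de\text{ for infinitely many }n\}\in[0,\infty].
\]
Throughout, $U$ is a non-empty open subset of $\R^d$, and the radii are normalized by the covering property
\begin{equation}\label{cover}
\de_x\ge1\quad\text{for Lebesgue almost every }x\in U.
\end{equation}
For the system $(p/q,q^{-2})$, the Jarn\'ik--Besicovitch theorem says that $\{\de_x\ge\de\}$ has Hausdorff dimension $1/\de$ for $\de\ge1$. In general, \eqref{cover} gives the lower bound $d/\de$ by ubiquity or mass transference \cite{Jaf,BV,D1}. The upper bound follows from the natural covering whenever
\begin{equation}\label{sum}
\sum_{n\ge1}r_n^{d+a}<\infty\quad\text{for every }a>0.
\end{equation}

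Barral and Seuret \cite{BS} let the prescribed rate vary with the point. For $\Omega\subset U$ and a function $f$ on $\Omega$, they considered
\[
\cL(\Omega,f)=\{x\in\Omega:\de_x\ge f(x)\},\qquad
\wL(\Omega,f)=\{x\in\Omega:\de_x=f(x)\}.
\]
Their theorem involves a weak redundancy condition $\cC_1$, recalled in Section~\ref{secsparse}, and a finer condition $\cC_2$, which asks many of the balls $B(x_n,r_n^\de)$ to avoid the other points of a whole range of generations.

\begin{theorem}[{\cite[Theorem 1.2]{BS}}]\label{thBS}
Let $\cS$ be a system in $(0,1)^d$ satisfying $\cC_1$, $\cC_2$ and $\limsup B(x_n,r_n)=(0,1)^d$. Let $\Omega\subset(0,1)^d$ be a non-empty compact set equal to the closure of its interior, and let $f:(0,1)^d\to[1,\infty)$ be continuous. Then $\wL(\Omega,f)$ is dense in $\Omega$ and
\begin{equation}\label{formula}
\dimH\wL(\Omega,f)=\dimH\cL(\Omega,f)=\frac{d}{\inf_\Omega f}.
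\end{equation}
\end{theorem}

Neither condition could be checked in \cite{BS} for rational vectors in dimension $d\ge2$, and this case was left open \cite[Section 5.5]{BS}. In dimension one, Wang, Wu and Xu \cite{WWX} later generalized the rational case by means of continued fractions.

Our first result identifies the systems for which \eqref{formula} holds, and removes the continuity of $f$. Call $f$ an \emph{upper function} if every set $\{f\ge t\}$ is a $G_\delta$ subset of its domain. Examples are the functions of Baire class one, the upper limits of sequences of continuous functions, and the rate of any system. We set $d/\infty=0$.

\begin{theorem}\label{main}
Let $\cS$ satisfy \eqref{cover}. The following are equivalent.
\begin{enumerate}
\item $\dimH\{x\in U:\de_x\ge\de\}\le d/\de$ for every $\de\ge1$.
\item Formula \eqref{formula} holds for every continuous $f:U\to[1,\infty)$ and every non-empty $\Omega\subset U$ contained in the closure of its interior.
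\item For every upper function $f:U\to[1,\infty]$ and every non-empty open $\Omega\subset U$, the set $\wL(\Omega,f)$ is dense in $\Omega$, has packing dimension $d$, and
\[
\frac d{\sup_\Omega f}\le\dimH\wL(\Omega,f)\le\dimH\cL(\Omega,f)\le\frac d{\inf_\Omega f}.
\]
\end{enumerate}
They hold in particular under \eqref{sum}, and under $\cC_1$.
\end{theorem}

Thus $\cC_2$ is superfluous in Theorem~\ref{thBS}, and $\cC_1$ is replaced by a necessary and sufficient condition. Applying (3) to small open sets, one gets \eqref{formula} for every upper semicontinuous $f$ when $\Omega$ is open.

The condition on $f$ is at the right level of the Borel hierarchy. Let $f=1$ on the $G_\delta$ set $\{\de_x\ge2\}$ and $f=3$ elsewhere. This function is of Baire class two and its superlevel sets are $F_\sigma$, but the equation $\de_x=f(x)$ has no solution.

\medskip

We derive Theorem~\ref{main} from a statement which does not involve balls. It uses the notion of a \emph{$\sigma$-thick} set (Definition~\ref{defthick}), which is Falconer's large intersection property \cite{Fal} without the requirement that the set be $G_\delta$.

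\begin{theorem}\label{general}
Let $0\le s_0<d$. Let $h_1,h_2,\ldots:U\to[s_0,\infty]$ be functions such that, for all $p\ge1$ and $\sigma\in(s_0,d]$,
\begin{equation}\label{J}
\begin{gathered}
\dimH\{h_p\le\sigma\}\le\sigma,\text{ and }\{h_p\le\sigma\}\text{ contains a countable}\\
\text{intersection of open sets which are $\sigma$-thick in $U$.}
\end{gathered}
\end{equation}
Let $X\subset U$, let $u:X\to[s_0,d]$ be such that $-u$ is an upper function, and put
\[
Z=\{x\in X:\ h_p(x)=u(x)\text{ for all }p\}.
\]
\begin{enumerate}
\item If $X=U$, then for every non-empty open $\Omega\subset U$ the set $Z\cap\Omega$ has packing dimension $d$ and is $(\inf_\Omega u)$-thick in $\Omega$. In particular $\dimH (Z\cap\Omega)\ge\inf_\Omega u$.
\item If $s\in(s_0,d]$ and $U\setminus\{x\in X:u(x)\ge s\}$ is not $s$-thick in $U$, then $\dimH Z\ge s$.
\end{enumerate}
\end{theorem}

This applies to systems of linear forms and to the exponents of Mahler and Koksma (Section~\ref{secex}). For systems of points, part (2) reads as follows.

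\begin{corollary}\label{cor}
Let $\cS$ satisfy \eqref{cover} and condition (1) of Theorem~\ref{main}. Let $X\subset U$, let $f:X\to[1,\infty]$ be an upper function, and let $1\le t<\infty$. If $U\setminus\{x\in X:f(x)\le t\}$ is not $(d/t)$-thick in $U$, then $\dimH\wL(X,f)\ge d/t$.
\end{corollary}

This contains \cite[Theorem 1.3]{BS}, where $f$ is continuous on $X=\Omega\setminus E$ and $\dimH E<d/\inf_X f$. It also allows $E$ to be any nowhere dense set, even one of positive measure. For a nowhere continuous example, let $\de'_x$ be the rate of a second system satisfying the same hypotheses. Letting $t$ decrease to $4$ gives
\[
\dimH\{x\in U:\ \de_x=2+\de'_x/2\}\ge d/4
\]
whatever the relative position of the two systems. Equality holds when they coincide.

\medskip

One may ask to prescribe the error itself, and not only its exponent. Given continuous functions $\psi_n:U\to(0,\infty)$, define the set of \emph{exact approximation}
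\[
\cE(\psi)=\Big\{x\in U:\ |x-x_n|<\psi_n(x)\text{ infinitely often, }\ \liminf_{n\to\infty}\frac{|x-x_n|}{\psi_n(x)}=1\Big\}.
\]
When $\psi_n$ does not depend on $x$, its dimension was found by Bugeaud \cite{Bug} for rational numbers, by Bandi and de Saxc\'e \cite{BdS} for rational vectors, and by He, Li and Wang \cite{HLW} for shifted rational vectors and matrices. The general frameworks of Bandi, Ghosh and Nandi \cite{BGN} and of Tan, Tian, Wang and Wu \cite{TTWW} rely on the separation property
\begin{equation}\label{sep}
|x_n-x_m|\ge c\min(r_n,r_m)\quad\text{for all }n\ne m,\text{ with }c>0.
\end{equation}
Case (a) below needs no separation. Case (b) uses a weaker property, \emph{sparseness} (Definition~\ref{defsparse}). It holds under \eqref{sep}, for rational vectors in every dimension, and for irreducible systems satisfying $\cC_1$ when $d\ge2$.

\begin{theorem}\label{exact}
Let $\cS$ satisfy \eqref{cover} and \eqref{sum}. Let $f:U\to(1,\infty)$ be continuous, and suppose that $\log\psi_n/\log r_n\to f$ locally uniformly on $U$. Assume one of the following:
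\begin{itemize}
\item[(a)] $d\ge2$ and $f>d/(d-1)$ on $U$;
\item[(b)] $\cS$ is sparse, and $\psi_n(x)/\psi_n(x')\to1$ uniformly for $x,x'$ in any compact subset of $U$ with $|x-x'|\le2r_n$.
\end{itemize}
Then $\cE(\psi)\subset\wL(U,f)$, and for every non-empty open $\Omega\subset U$,
\[
\dimH\big(\cE(\psi)\cap\Omega\big)=\frac d{\inf_\Omega f}.
\]
\end{theorem}

For $\psi_n=r_n^{f}$, the condition on $\psi_n$ in (b) holds as soon as $f$ has modulus of continuity $o(1/\log(1/t))$. The threshold in (a) is sharp, and below it neither assumption of (b) can be dropped.

\begin{proposition}\label{sharp}
Let $U=(0,1)^d$ and $\de>1$.
\begin{enumerate}
\item If $(d-1)\de\le d$, there is a system satisfying \eqref{cover} and \eqref{sum} for which $\cE(\psi)=\emptyset$, where $\psi_n=r_n^\de$. When $d=1$ it is irreducible and satisfies $\cC_1$.
\item If $(d-1)\de<d$, there are a system satisfying \eqref{cover}, \eqref{sum} and \eqref{sep}, and a function $f$ uniformly as close to $\de$ as we wish, with modulus of continuity $O(1/\log(1/t))$, such that for $\psi_n=r_n^f$
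\[
\dimH\cE(\psi)\le d-1<d/\inf f.
\]
\end{enumerate}
\end{proposition}

Two limitations should be noted. For a general upper function we obtain bounds, and not a formula. Also, Theorem~\ref{exact} requires $\log\psi_n/\log r_n$ to converge, whereas \cite{Bug,BdS,HLW} allow monotone error functions with oscillating order.

\medskip

Both lower bounds come from a single Cantor construction. For Theorem~\ref{general}, the exponent used in each cube is read off the ancestors of that cube. Points which are too well approximated are never removed. They are negligible because the local dimension of the measure at $x$ is at least $u(x)$. This is a pointwise form of the classical argument for constant rates, which is recalled in the introduction of \cite{BS}. For Theorem~\ref{exact}, we keep the integral of $\sum_n(1-|x-x_n|/\psi_n(x))_+$ bounded, by placing the mass near the boundary of a whole cluster of balls. This integral plays a role similar to that of the total volume of dangerous cubes in \cite{HLW}.

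Section~\ref{secdef} gathers definitions and three lemmas. Sections~\ref{seclow} and~\ref{secexact} contain the lower bounds. Section~\ref{secup} completes the proofs and gives the counterexamples, and Section~\ref{secex} is devoted to applications.

\section{Definitions and preliminary results}\label{secdef}

\subsection{Notations}
We use the supremum norm, so the closed ball $B(x,r)$ is a cube. All cubes have sides parallel to the axes, $|R|$ is the side length of $R$, and $\ell$ is the Lebesgue measure. Dyadic cubes are half-open. Those of generation $j$ have side $2^{-j}$, and $R_j(x)$ is the one containing $x$. A \emph{cube of $U$} is a dyadic cube of generation at least $1$ whose closure lies in $U$.

\subsection{Net contents and thick sets}
For $0<\beta\le d$, let $\cM^\beta(A)$ be the infimum of $\sum_i|R_i|^\beta$ over all coverings of $A$ by dyadic cubes $R_i$. It is subadditive, and $\cM^\beta(A)>0$ implies $\dimH A\ge\beta$. If $Q$ is dyadic and $\cM^\beta(A\cap Q)<|Q|^\beta$, the same inequality holds for every larger exponent.

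\begin{definition}\label{defthick}
A set $A$ is \emph{$\sigma$-thick in $U$} if $\cM^\beta(A\cap Q)=|Q|^\beta$ for every cube $Q$ of $U$ and every $0<\beta<\sigma$.
\end{definition}

We use the following case of a theorem of Durand \cite[Theorem 2]{D1}, also stated as \cite[Theorem 2]{D2}.

\begin{theorem}[Durand]\label{durand}
Let $\rho_n\to0$ and $0<\sigma\le d$. If almost every $x\in U$ satisfies $|x-x_n|<\rho_n^{\sigma/d}$ infinitely often, then $\{x:|x-x_n|<\rho_n\text{ infinitely often}\}$ is $\sigma$-thick in $U$.
\end{theorem}

Fix a constant $C_d\ge4\cdot3^d$, depending only on $d$ and large enough for the next lemma. A probability measure $\nu$ is \emph{$\beta$-admissible} on a dyadic cube $Q$ if it has a bounded density, its support is a compact subset of the interior of $Q$, and
\begin{equation}\label{adm}
\nu(R)\le C_d\,(|R|/|Q|)^\beta\quad\text{for every dyadic cube }R\subset Q.
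\end{equation}

\begin{lemma}\label{frost}
Let $O$ and $O'$ be open sets which are $\sigma$-thick in $U$, with $\sigma\le d$.
\begin{enumerate}
\item $O\cap O'$ is $\sigma$-thick in $U$.
\item For every $0<\beta<\sigma$ and every cube $Q$ of $U$, there is a $\beta$-admissible measure on $Q$ with support in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Falconer's argument \cite{Fal}. Cover $O\cap O'\cap Q$ by disjoint dyadic cubes $R_i$, and write $O\cap Q$ as a disjoint union of dyadic cubes $P$. If $P$ lies in no $R_i$, then the $R_i$ meeting $P$ lie in $P$ and cover $O'\cap P$, so they contribute at least $|P|^\beta$ to $\sum|R_i|^\beta$. Replacing them by $P$ yields a covering of $O\cap Q$. Hence $\sum|R_i|^\beta\ge|Q|^\beta$.

(2) Take a dyadic cube $Q'$ of side $|Q|/4$ whose closure is interior to $Q$. Then $\cM^\beta(O\cap Q')=(|Q|/4)^\beta$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, there is a probability measure with compact support in $O\cap Q'$ which satisfies \eqref{adm}. Spread its mass uniformly inside each dyadic cube of a large generation. This preserves \eqref{adm} because $\beta\le d$, and the new support lies in $O$ and in the interior of $Q$.
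\end{proof}

\subsection{Weak redundancy and sparseness}\label{secsparse}
A system is \emph{irreducible} if its points are distinct. Keeping only the largest radius attached to each point gives an irreducible subsystem, and changes $\de_x$ on a countable set at most. A system in $[0,1]^d$ satisfies $\cC_1$ if, in this subsystem, the balls $B(x_n,r_n)$ with $2^{-j-1}<r_n\le2^{-j}$ can be split into $N_j$ families of disjoint balls, where $\log N_j=o(j)$. There are then $O(N_j2^{dj})$ such balls, so the subsystem satisfies \eqref{sum}.

\begin{definition}\label{defsparse}
Let $0<a<1$. An index $m$ is \emph{$a$-sparse} if
\begin{equation}\label{sparse}
\#\{n:\ |x_n-x_m|\le t<\min(r_m,r_n)^{1+a}\}\le t^{-a(d-1)}\quad\text{for all }t\in(0,1).
\end{equation}
The system is \emph{sparse} if, for every $a\in(0,1)$, almost every $y\in U$ satisfies $|y-x_m|\le r_m^{1-a}$ for infinitely many $a$-sparse indices $m$.
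\end{definition}

\begin{lemma}
A system satisfying \eqref{cover} is sparse if \eqref{sep} holds. It is also sparse if $d\ge2$ and it is irreducible and satisfies $\cC_1$.
\end{lemma}

\begin{proof}
It suffices to show that every large $m$ is $a$-sparse. Under \eqref{sep}, only $n=m$ can be counted in \eqref{sparse} once $r_m^a<c$. In the second case, an index counted in \eqref{sparse} satisfies $x_m\in B(x_n,r_n)$ and $r_n>t$. There are at most $\sum_{j\le\log_2(1/t)}N_j=t^{-o(1)}$ of them, and none unless $t<r_m$.
\end{proof}

\subsection{Coding a function by dyadic cubes}
For a real function $\alpha$ on the set of dyadic cubes, put
\[
u_\alpha(x)=\liminf_{j\to\infty}\alpha(R_j(x)).
\]
The next lemma is a variant of the classical description of upper limits of continuous functions. See \cite{EFK} for its version on trees and for an interpretation by games, to which the adaptive choices of Section~\ref{seclow} are akin. We fix an enumeration $(\sigma_i)_{i\ge1}$ of the rational numbers in $(s_0,d]$.

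\begin{lemma}\label{coding}
For $X$ and $u$ as in Theorem~\ref{general}, there is a function $\alpha$ with values in $(s_0,d]$ such that $u_\alpha=u$ on $X$.
\end{lemma}

\begin{proof}
Write $\{u\le\sigma_i\}=X\cap\bigcap_mV_{i,m}$, where the sets $V_{i,m}$ are open and decrease with $m$. For $m\ge i$ put
\[
W_{i,m}=\bigcap\{V_{l,m}:\ l\le m,\ \sigma_l\ge\sigma_i\}.
\]
This open set contains $\{u\le\sigma_i\}$. Give the label $(i,m)$ to the maximal cubes among the dyadic cubes of generation at least $m$ contained in $W_{i,m}$. Each cube $R$ has finitely many labels. Let $\alpha(R)$ be the least of the corresponding $\sigma_i$, or $d$ if $R$ has no label. Along the sequence $(R_j(x))_j$, the label $(i,m)$ occurs once if $x\in W_{i,m}$, and never otherwise.

Let $x\in X$. If $u(x)\le\sigma_i$, all the labels $(i,m)$ with $m\ge i$ occur, so $u_\alpha(x)\le\sigma_i$. If $u(x)>\sigma_l$, there is $m_0\ge l$ with $x\notin V_{l,m_0}$. A label $(i,m)$ with $\sigma_i\le\sigma_l$ can then occur only if $i\le m<m_0$, so $u_\alpha(x)\ge\sigma_l$. Since $u(x)$ and $u_\alpha(x)$ lie in $[s_0,d]$, they are equal.
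\end{proof}

\section{Lower bound for the dimensions in Theorem \ref{general}}\label{seclow}

\subsection{Construction of a Cantor set}\label{construction}
We first describe the construction with some choices left free, since it is used again in Section~\ref{secexact}. Fix a cube $Q_0$ of $U$ and a sequence $(\ep_k)$ in $(0,1)$ decreasing to $0$. Write $\|R\|=|R|/|Q_0|$ and $\cF_0=\{Q_0\}$.

For $k\ge1$ we build a family $\cF_k$ of dyadic cubes of the same generation $j_k$, and a probability measure $\mu_k$ on their union, uniform on each of them, such that
\begin{equation}\label{recover}
C_d\,\mu_k(Q)\le\|Q\|^{d(1-\ep_k)}\quad\text{for every }Q\in\cF_k.
\end{equation}
Let $\mu_1$ be the normalized Lebesgue measure on $Q_0$. Let $\cF_1$ consist of all subcubes of $Q_0$ of a generation $j_1$ large enough for \eqref{recover}.

Given $\cF_k$ and $\mu_k$, we choose for each $Q\in\cF_k$:
\begin{itemize}
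\item an exponent $\beta(Q)\in(0,d(1-\ep_k)]$ and an open set $O(Q)$;
\item a $\beta(Q)$-admissible measure $\nu_Q$ on $Q$ with support in $O(Q)$.
\end{itemize}
Put $\mu_k'=\sum_{Q\in\cF_k}\mu_k(Q)\nu_Q$. Let $\cF_{k+1}$ be the family of cubes of generation $j_{k+1}>j_k$ with positive $\mu'_k$-mass. Let $\mu_{k+1}$ be obtained by spreading this mass uniformly in each of them.

Every sufficiently large $j_{k+1}$ has the two properties we require. First, \eqref{recover} holds at rank $k+1$, since $\mu'_k$ has a bounded density. Second, the closure of each cube of $\cF_{k+1}$ contained in $Q\in\cF_k$ lies in $O(Q)$ and in the interior of $Q$.

The set $K=\bigcap_k\bigcup_{Q\in\cF_k}Q$ is then compact, and $K\cap Q\subset O(Q)$ for every $Q\in\cF_k$, $k\ge1$. It carries a probability measure $\mu$ such that $\mu(Q)=\mu_k(Q)$ for $Q\in\cF_k$, and $\mu_k\to\mu$ weakly.

\subsection{Scaling properties of $\mu$}
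If $R\subset Q_0$ is dyadic of generation at most $j_1$, then $\mu(R)=\|R\|^d$. If $R\subset Q\in\cF_k$ is dyadic of generation at most $j_{k+1}$, with $k\ge1$, then \eqref{adm} and \eqref{recover} give
\begin{equation}\label{scaling}
\mu(R)=\mu_k(Q)\nu_Q(R)\le\|Q\|^{d(1-\ep_k)-\beta(Q)}\|R\|^{\beta(Q)}\le\|R\|^{\beta(Q)}.
\end{equation}

A set of upper box dimension less than $s<d$ meets $O(2^{sj_k})$ cubes of $\cF_k$, so it is $\mu$-negligible by \eqref{recover}. A set of packing dimension less than $d$ is a countable union of such sets. Hence every set of full $\mu$-measure has packing dimension $d$.

\subsection{Relation with the exponents $h_p$}

\begin{proposition}\label{key}
Assume \eqref{J}. Let $\alpha$ take its values in $(s_0,d]$, and let
\[
Z_\alpha=\{x\in U:\ h_p(x)=u_\alpha(x)\text{ for all }p\}.
\]
For every cube $Q_0$ of $U$, the set $Z_\alpha\cap Q_0$ has packing dimension $d$, and $\cM^\beta(Z_\alpha\cap Q_0)=|Q_0|^\beta$ whenever $0<\beta<\inf\alpha$.
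\end{proposition}

\begin{proof}
By \eqref{J} and Lemma~\ref{frost}(1), there are $\sigma_i$-thick open sets $O_{p,i,k}$, decreasing with $k$, such that $\bigcap_kO_{p,i,k}\subset\{h_p\le\sigma_i\}$. For $Q\in\cF_k$ contained in $Q'\in\cF_{k-1}$, we choose
\begin{gather*}
\tau(Q)=\min\{\alpha(R):\ R\text{ dyadic},\ Q\subset R\subsetneq Q'\},\qquad\beta(Q)=(1-\ep_k)\tau(Q),\\
O(Q)=U\cap\bigcap\{O_{p,i,k}:\ p\le k,\ i\le k,\ \sigma_i\ge\tau(Q)\}.
\end{gather*}
The set $O(Q)$ is $\tau(Q)$-thick, so Lemma~\ref{frost}(2) provides $\nu_Q$. For $x\in K$, let $Q^k(x)$ be the cube of $\cF_k$ containing $x$. Since $\tau(Q^k(x))$ is the minimum of $\alpha(R_j(x))$ over $j_{k-1}<j\le j_k$, we have
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\beta(Q^k(x))=\liminf_{k\to\infty}\tau(Q^k(x))=u_\alpha(x).
\end{equation}

\emph{We have $h_p\le u_\alpha$ on $K$.} Let $x\in K$, and suppose that $\sigma_i>u_\alpha(x)$ or $\sigma_i=d$. Then $\tau(Q^k(x))\le\sigma_i$ for infinitely many $k$. So $x\in O_{p,i,k}$ for infinitely many $k$, hence for all $k$. Therefore $h_p(x)\le\sigma_i$.

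\emph{We have $h_p\ge u_\alpha$ $\mu$-almost everywhere.} For rational numbers $s_0<\sigma<\sigma'<d$ and an integer $J\ge j_1$, consider
\[
Y=\{x\in K:\ h_p(x)\le\sigma\ \text{ and }\ \mu(R_j(x))\le\|R_j(x)\|^{\sigma'}\text{ for all }j\ge J\}.
\]
By \eqref{J}, $\dimH Y<\sigma'$. So $Y$ can be covered by dyadic cubes $R$ of generation at least $J$, all meeting $Y$, with $\sum\|R\|^{\sigma'}$ arbitrarily small. Hence $Y$ is $\mu$-negligible. By \eqref{scaling} and \eqref{liminf}, every $x\in K$ with $h_p(x)<u_\alpha(x)$ belongs to one of these countably many sets.

Thus $Z_\alpha\cap Q_0$ has full $\mu$-measure, and therefore packing dimension $d$. Given $0<\beta<\inf\alpha$, take $\ep_1$ such that $(1-\ep_1)\inf\alpha\ge\beta$. Then $\mu(R)\le\|R\|^\beta$ for every dyadic $R\subset Q_0$. Any dyadic covering $(R_i)$ of $Z_\alpha\cap Q_0$ consequently satisfies $\sum\|R_i\|^\beta\ge1$.
\end{proof}

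\subsection{Proof of Theorem \ref{general}}
Let $\alpha$ be given by Lemma~\ref{coding}. For $s\in[s_0,d]$ put $\alpha_s=\max(\alpha,s)$, so that $u_{\alpha_s}=\max(u,s)$ on $X$.

For (1), take $s=\inf_\Omega u$. Then $Z_{\alpha_s}\cap\Omega=Z\cap\Omega$, and we apply Proposition~\ref{key} to the cubes of $\Omega$.

For (2), let $A=U\setminus\{x\in X:u(x)\ge s\}$. There is a cube $Q_0$ of $U$ such that $\cM^\beta(A\cap Q_0)<|Q_0|^\beta$ for all $\beta<s$ close to $s$. Since $Z_{\alpha_s}\subset Z\cup A$, Proposition~\ref{key} and subadditivity give $\cM^\beta(Z\cap Q_0)>0$ for these $\beta$. Hence $\dimH Z\ge s$. \qed

\section{Lower bound for the dimension in Theorem \ref{exact}}\label{secexact}

Let $Q_0$ be a cube of $\Omega$ and let $0<\beta<d/\max_{\overline{Q_0}}f$. As $f$ is continuous, it suffices to prove that $\dimH(\cE(\psi)\cap Q_0)\ge\beta$.

\subsection{First reductions}
Let $\Lambda\subset U$ be a compact neighborhood of $\overline{Q_0}$, and let $a_0>0$ be such that $f>1+a_0$ on $\Lambda$. Choose $n_0$ such that, for $n\ge n_0$, we have $\psi_n\le r_n^{1+a_0}$ on $\Lambda$, and $B(x_n,r_n)\subset\Lambda$ whenever this ball meets $\overline{Q_0}$. Call $n$ \emph{relevant} if $n\ge n_0$ and $B(x_n,r_n)$ meets $\overline{Q_0}$.

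For relevant $n$, define $\phi_n$ on $B(x_n,r_n)$ as follows. In case (a), $\phi_n=\psi_n$. In case (b), $\phi_n$ is the constant $\min_{B(x_n,r_n)}\psi_n$. In both cases $\phi_n\le\psi_n$, and $\phi_n/\psi_n\to1$ uniformly. Put
\[
\chi_n(x)=\max\Big(0,\,1-\frac{|x-x_n|}{\phi_n(x)}\Big)\quad\text{for }x\in B(x_n,r_n),
\]
and $\chi_n=0$ elsewhere. For the other indices put $\chi_n\equiv0$. Each $\chi_n$ is continuous and vanishes outside $B(x_n,r_n^{1+a_0})$. Hence
\[
\Phi=\sum_n\chi_n
\]
is lower semicontinuous, and it is integrable by \eqref{sum}. Let $G_N$ be the open set $\bigcup_{n\ge N}\{\chi_n>0\}$. Then
\begin{equation}\label{incl}
Q_0\cap\{\Phi<\infty\}\cap\bigcap_NG_N\subset\cE(\psi).
\end{equation}
Indeed, let $x$ belong to the left-hand side. The inequality $\chi_n(x)>0$ holds infinitely often, and implies $|x-x_n|<\psi_n(x)$. Moreover $\chi_n(x)\to0$, and $|x-x_n|>\psi_n(x)$ when $n\ge n_0$ and $x\notin B(x_n,r_n)$. So $\liminf|x-x_n|/\psi_n(x)\ge1$.

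\subsection{Moving the mass inside a small ball}
The main step shows that the mass of a suitable ball can be moved into $G_N$ with almost no increase of the integral of $\Phi$.

\begin{lemma}\label{local}
For almost every $y\in Q_0$, every $N$ and every $\ep\in(0,1/2)$, there are arbitrarily small $r>0$ with the following property. There is a probability measure $\lambda$ with bounded density and compact support in $B(y,r)\cap G_N$ such that
\begin{equation}\label{loc}
\int\Phi\,d\lambda\le\frac1{(2r)^d}\int_{B(y,r)}\Phi\,d\ell+3\ep,\qquad
r^d\lambda(R)\le\ep|R|^\beta\ \text{ for every cube }R.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $y$ and $r$.}
For $a>0$, the measure with mass $r_n^{d+a}$ at each $x_n$ is finite and singular. Its derivative with respect to $\ell$ thus vanishes almost everywhere. So for almost every $y$ and every rational $a>0$,
\begin{equation}\label{count}
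\sum_{n:\,|x_n-y|\le t}r_n^{d+a}\le t^d\quad\text{for all small }t>0.
\end{equation}
Take such a point $y$ in the interior of $Q_0$, distinct from all the $x_n$, with $\de_y\ge1$. In case (b), we also require the property of Definition~\ref{defsparse} at $y$ for all rational $a\in(0,1)$.

Put $\de=f(y)$. Let $e=d-1$ in case (a) and $e=d$ in case (b). In both cases
\[
\de\beta<d<\de e.
\]
Fix $b>0$ with $1+2db<\de$. Then fix a rational $a\in(0,a_0)$, small enough in terms of $d,\de,\beta,b$. Below, $O(a)$ stands for $Ca$, where $C>0$ depends only on these four numbers. All inequalities are asserted for $r$ small enough.

Choose a large index $m$ with $|y-x_m|\le r_m^{1-a}$, which is $a$-sparse in case (b). Put $r=2r_m^{1-a}$, so that $B(x_m,r/2)\subset B(y,r)$.

\smallskip
\emph{Step 2: the indices which matter.}
By \eqref{count}, there is $N_0\ge\max(N,n_0)$, independent of $m$, such that
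\[
|y-x_n|\ge r_n^{1+a/d}\ge2r_n^{1+a_0}\quad\text{for }n\ge N_0.
\]
If $n\ge N_0$ and $\chi_n$ is not identically zero on $B(y,r)$, it follows that $|y-x_n|\le r+|y-x_n|/2$. Thus $n$ belongs to
\[
I=\{n:\ |x_n-y|\le2r\}.
\]
For small $r$, all the elements of $I$ are relevant and at least $N_0$. The continuous function $\sum_{n<N_0}\chi_n$ has oscillation at most $\ep$ on $B(y,r)$. It is therefore bounded there by the mean of $\Phi$ on $B(y,r)$ plus $\ep$. So the first inequality of \eqref{loc} reduces to
\begin{equation}\label{goal}
\sum_{n\in I}\int\chi_n\,d\lambda\le2\ep.
\end{equation}

By \eqref{count}, $\sum_{n\in I}r_n^{d+a}\le(2r)^d$. In particular the balls $B(x_n,r_n)$, $n\in I$, are uniformly close to $y$, and $r_n^{\de+a}\le\phi_n\le r_n^{\de-a}$ on them. Hence, for $n\in I$,
\begin{equation}\label{radii}
\chi_n=0\text{ outside }B_n:=B(x_n,r_n^{\de-a}),\qquad|B_n|\le r^{\de-O(a)}.
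\end{equation}
Also, with $\rho=r_m^{\de+a}/2$,
\begin{equation}\label{core}
\chi_m\ge1/2\text{ on }B(x_m,\rho),\qquad r^{\de+O(a)}\le\rho\le r^\de.
\end{equation}
Let $I_1=\{n\in I:r_n\ge r^{1+b}\}$ and $\Phi_1=\sum_{n\in I_1}\chi_n$. Then $m\in I_1$, and
\begin{equation}\label{card}
\#I_1\le(2r)^dr^{-(1+b)(d+a)}\le r^{-db-O(a)}.
\end{equation}
In particular $\Phi_1$ is continuous.

In Steps 3 and 4 we construct a probability measure $\lambda$, with bounded density and compact support, such that
\begin{equation}\label{claim}
\begin{gathered}
\operatorname{supp}\lambda\subset B(x_m,r/2)\cap\{0<\Phi_1<\ep\},\\
\lambda(R)\le r^{-\de e-O(a)}|R|^e\quad\text{for every cube }R.
\end{gathered}
\end{equation}
Write $x_m=(v_0,z_0)\in\R\times\R^{d-1}$, and let $D=B(z_0,\rho)\subset\R^{d-1}$. When $d=1$, $D$ is a single point, of measure $1$.

\smallskip
\emph{Step 3: case (a).}
For $z\in D$, consider the segment $[v_0,v_0+r/4]\times\{z\}$. At its first endpoint $\Phi_1\ge1/2$, by \eqref{core}. By \eqref{radii} and \eqref{card}, the balls $B_n$, $n\in I_1$, cover a length at most $r^{\de-db-O(a)}<r/4$ of the segment. So $\Phi_1$ vanishes at some point of it, and takes the value $\ep/2$ at another.

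The projection on $\R^{d-1}$ of the open set
\[
O=\{x:\ |x-x_m|<r/2,\ 0<\Phi_1(x)<\ep\}
\]
therefore contains $D$. By compactness, there are a finite Borel partition $(D_i)$ of $D$ and non-degenerate compact intervals $T_i$ such that $T_i\times\overline{D_i}\subset O$. Let $\lambda$ have density $(2\rho)^{1-d}|T_i|^{-1}$ on $T_i\times D_i$. Its projection is the normalized Lebesgue measure on $D$. Hence $\lambda(R)\le(|R|/(2\rho))^{d-1}$, and \eqref{claim} follows from \eqref{core}.

\smallskip
\emph{Step 4: case (b).}
Here the $\phi_n$ are constants. Put $t=r^{1+2b}$ and $J=\{n\in I_1:|x_n-x_m|\le t\}$. For $n\in I_1$ we have $t<r^{(1+b)(1+a)}\le\min(r_m,r_n)^{1+a}$. So \eqref{sparse} gives
\[
\#J\le r^{-(1+2b)a(d-1)}.
\]
By \eqref{radii}, $\Phi_1=\sum_{n\in J}\chi_n$ on $B(x_m,t/2)$.

Let $J_0=\{n\in J:\phi_n<\rho\,r^{\de a}\}$, and note that $m\notin J_0$. Remove from $D$ the projections of the open cubes $\{\chi_n>0\}$, $n\in J_0$, and call $D'$ the remaining compact set. If $d=1$, then $J=\{m\}$ and nothing is removed. If $d\ge2$, the measure removed is at most
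\[
\#J\,(2\rho\,r^{\de a})^{d-1}\le(2\rho)^{d-1}r^{a(d-1)(\de-1-2b)}.
\]
In both cases $D'$ has measure at least $(2\rho)^{d-1}/2$.

For $z\in D'$, the segment $[v_0,v_0+t/4]\times\{z\}$ lies in $B(x_m,t/2)$. On it $\Phi_1=\sum_{n\in J\setminus J_0}\chi_n$, which is Lipschitz with constant
\[
L=\#J/(\rho\,r^{\de a})\le r^{-\de-O(a)}.
\]
We have $\Phi_1\ge1/2$ at the first endpoint. Also $\Phi_1$ vanishes somewhere on the segment, since $\sum_{n\in J}|B_n|\le r^{\de-O(a)}<t/4$. So $\ep/3\le\Phi_1\le2\ep/3$ on a part of the segment of length at least $\ep/(3L)$. By Fubini's theorem, the compact set
\[
T=\big([v_0,v_0+t/4]\times D'\big)\cap\{\ep/3\le\Phi_1\le2\ep/3\}
\]
satisfies $\ell(T)\ge\ep(2\rho)^{d-1}/(6L)\ge r^{\de d+O(a)}$. The normalized Lebesgue measure $\lambda$ on $T$ satisfies \eqref{claim}.

\smallskip
\emph{Step 5: conclusion.}
By \eqref{claim}, the support of $\lambda$ lies in $B(y,r)\cap G_N$, and $\int\Phi_1\,d\lambda\le\ep$. For the remaining indices, since $(\de-a)e>d+a$,
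\begin{align*}
\sum_{n\in I\setminus I_1}\lambda(B_n)&\le r^{-\de e-O(a)}\sum_{n\in I\setminus I_1}r_n^{(\de-a)e}\\
&\le r^{-\de e-O(a)}\,r^{(1+b)((\de-a)e-d-a)}\,(2r)^d\le r^{b(\de e-d)-O(a)}\le\ep.
\end{align*}
This proves \eqref{goal}. Finally $\beta<e$ and $\lambda(R)\le1$, so
\[
r^d\lambda(R)\le r^d\lambda(R)^{\beta/e}\le r^{d-\de\beta-O(a)}|R|^\beta\le\ep|R|^\beta.\qedhere
\]
\end{proof}

\subsection{Moving the mass inside a dyadic cube}
We glue these measures by a covering argument, as in the proofs of the ubiquity and mass transference theorems \cite{Jaf,BV}.

\begin{lemma}\label{glue}
For every dyadic $Q\subset Q_0$, every $N$ and every $\eta>0$, there is a $\beta$-admissible measure $\nu$ on $Q$, with support in $G_N$, such that
\[
\int\Phi\,d\nu\le\frac1{\ell(Q)}\int_Q\Phi\,d\ell+\eta.
\]
\end{lemma}

\begin{proof}
Let $0<\ep\le4^{-d}|Q|^{d-\beta}$. By Vitali's covering theorem, there are finitely many disjoint balls $A_i$ given by Lemma~\ref{local}, contained in the interior of $Q$, whose total measure $V$ is at least $(1-\ep)\ell(Q)$. Let $\lambda_i$ be the associated measures, and put $\nu=V^{-1}\sum_i\ell(A_i)\lambda_i$. Then
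\[
\int\Phi\,d\nu\le\frac1{(1-\ep)\ell(Q)}\int_Q\Phi\,d\ell+3\ep,
\]
which gives the required bound when $\ep$ is small.

Let $R\subset Q$ be dyadic. The balls $A_i$ meeting $R$ with $|A_i|\le|R|$ have total measure at most $3^d|R|^d$. Each of the other $A_i$ meeting $R$ contains a vertex of $\overline R$, so there are at most $2^d$ of them. By \eqref{loc},
\[
\nu(R)\le2|Q|^{-d}\big(3^d|R|^d+4^d\ep|R|^\beta\big)\le4\cdot3^d\,(|R|/|Q|)^\beta.\qedhere
\]
\end{proof}

\subsection{The Cantor set}
We run the construction of Section~\ref{construction} with $d(1-\ep_1)\ge\beta$. For $Q\in\cF_k$, take $\beta(Q)=\beta$, $O(Q)=G_k$, and the measure $\nu_Q$ of Lemma~\ref{glue} with $N=k$ and $\eta=2^{-k}$. Since $\mu_k$ is uniform on each $Q\in\cF_k$,
\[
\int\Phi\,d\mu_k'\le\int\Phi\,d\mu_k+2^{-k}.
\]
As $j_{k+1}\to\infty$, the density of $\mu_{k+1}$ remains bounded and tends almost everywhere to that of $\mu'_k$. Since $\Phi$ is integrable, we can choose $j_{k+1}$ so large that $\int\Phi\,d\mu_{k+1}\le\int\Phi\,d\mu'_k+2^{-k}$. By lower semicontinuity,
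\[
\int\Phi\,d\mu\le\liminf_{k\to\infty}\int\Phi\,d\mu_k\le\int\Phi\,d\mu_1+2<\infty.
\]
As $K\subset\bigcap_kG_k$, inclusion \eqref{incl} shows that $\cE(\psi)\cap Q_0$ has full $\mu$-measure. By \eqref{scaling}, $\mu(R)\le\|R\|^\beta$ for every dyadic $R\subset Q_0$. Hence $\dimH(\cE(\psi)\cap Q_0)\ge\beta$.

\section{Upper bounds and end of the proofs}\label{secup}

\subsection{Proofs of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{exact}}
Let $W_N(t)=\bigcup_{n\ge N}\{x:|x-x_n|<r_n^t\}$. For $\de>0$,
\begin{equation}\label{Gdelta}
\{x:\de_x\ge\de\}=\bigcap_{t\in\mathbb Q,\ 0<t<\de}\ \bigcap_{N\ge1}W_N(t).
\end{equation}
Under \eqref{sum}, the series $\sum r_n^{ts}$ converges when $s>d/t$, so this set has dimension at most $d/\de$. Thus \eqref{sum} implies condition (1) of Theorem~\ref{main}. So does $\cC_1$, by Section~\ref{secsparse}.

Assume (1), and put $h(x)=d/\de_x\in[0,\infty]$. If $0<\sigma\le d$ and $0<t<d/\sigma$, then \eqref{cover} and Theorem~\ref{durand}, with $\rho_n=r_n^t$, show that $W_N(t)$ is $\sigma$-thick in $U$. By \eqref{Gdelta} and (1), $h$ satisfies \eqref{J} with $s_0=0$. We apply Theorem~\ref{general} with $h_p=h$ and $u=d/f$. It gives Corollary~\ref{cor}, and the density, the packing dimension and the lower bound in (3). The upper bound in (3) follows from (1) and the inclusion
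\begin{equation}\label{trivial}
\cL(\Omega,f)\subset\{x\in U:\de_x\ge\inf\nolimits_\Omega f\}.
\end{equation}

Each of (2) and (3) implies (1), by taking $f$ constant and $\Omega=U$. Assume (3), and let $\Omega$ and $f$ be as in (2). For $t>\inf_\Omega f$, the set $\Omega$ contains a non-empty open set on which $f<t$, so $\dimH\wL(\Omega,f)\ge d/t$. With \eqref{trivial} and (1), this gives (2). Theorem~\ref{main} is proved.

In Theorem~\ref{exact} we have $\psi_n(x)=r_n^{f(x)+o(1)}$, so $\liminf|x-x_n|/\psi_n(x)=1$ forces $\de_x=f(x)$. The upper bound then follows from \eqref{trivial}, and the lower bound was proved in Section~\ref{secexact}. \qed

\subsection{Proof of Proposition \ref{sharp}(1)}
Start from the couples $(z,2^{-j})$, where $z$ is the centre of a dyadic subcube of $[0,1]^d$ of generation $j$, and $j$ is large enough for $2^{-j\de}<2^{-j-1}$. They satisfy \eqref{cover} and \eqref{sum}. For each such couple $(z,r)$, we add a Whitney covering of the open cube $P=\{x:|x-z|<r^\de\}$.

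For $k\ge1$, let $P_k$ be the set of points of $P$ whose distance to $\partial P$ lies in $(2^{-k}r^\de,2^{1-k}r^\de]$. Choose $O(2^{k(d-1)})$ points $z'\in P_k$ forming a $2^{-k-1}r^\de$-dense subset of $P_k$, and add the couples $(z',2^{-k/\de}r)$. All the points can be chosen distinct. Since $d-1\le d/\de$, the series $\sum_k2^{k(d-1)-k(d+a)/\de}$ converges for every $a>0$. So the enlarged system satisfies \eqref{sum}.

The balls $B(z',2^{-k}r^\de)$ lie in $P$, and each point of $P$ belongs to finitely many of them. Hence a point $x$ with $|x-x_n|<r_n^\de$ infinitely often lies in infinitely many cubes $P$. Each of them provides an added couple with $|x-x_n|\le r_n^\de/2$. Therefore $\cE(\psi)=\emptyset$.

Let $d=1$. A couple with radius in $(2^{-j-1},2^{-j}]$ comes from an initial couple $(z,2^{-i})$ with $i\le j$, and its ball lies in $B(z,2^{1-i})$. Each initial couple produces a bounded number of them. So each point belongs to $O(j)$ of these intervals. They can then be split into $O(j)$ families of disjoint intervals, which gives $\cC_1$. \qed

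\subsection{Proof of Proposition \ref{sharp}(2)}
Let $t_1$ be a small negative power of $2$. Put $w_k=t_k^k$, $t_{k+1}=w_k^2$ and $L_k=\log(1/t_k)$, so that $L_{k+1}=2kL_k$. Let $\Gamma_k$ be the set of centres of the dyadic subcubes of $[0,1]^d$ of side $t_k$. The system of all couples $(z,t_k)$, $z\in\Gamma_k$, satisfies \eqref{cover}, \eqref{sum} and \eqref{sep}.

The function $\omega(t)=1/\log(1/t)$ is concave near $0$. Let $\omega_k$ be the odd continuous function which is linear on $[0,w_k]$, equal to $\omega$ on $[w_k,t_k]$, and constant on $[t_k,\infty)$. It is bounded by $1/L_k$ and $(1/w_k)$-Lipschitz. By concavity, $\omega_k\le\omega$ on $(0,t_1]$ and $|\omega_k(s)-\omega_k(s')|\le2\omega_k(|s-s'|)$. Starting from $f_0=\de$, define
\[
D_k(x)=\min_{z\in\Gamma_k}\big(|x-z|-t_k^{f_{k-1}(z)}\big),\qquad f_k=f_{k-1}+\omega_k\circ D_k,\qquad f=\lim_kf_k.
\]
Then $|f_k-\de|\le2/L_1$, which is as small as we wish. Each $D_k$ is $1$-Lipschitz, and $\sum_{i<k}1/w_i\le2t_k^{-1/2}$. For $t_{k+1}<t\le t_k$, separating the indices $i<k$, $i=k$ and $i>k$ gives
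\[
\sum_i\omega_i(t)\le2\sqrt t+\omega(t)+2/L_{k+1}\le2\sqrt t+3\omega(t).
\]
So $f$ has modulus of continuity $O(\omega)$.

Let $x\in\cE(\psi)$. Along a sequence of integers $k\to\infty$, there are points $z\in\Gamma_k$ with $|x-z|/t_k^{f(x)}\to1$. Then $|x-z|=o(t_k)$, so $z$ achieves the minimum in $D_k(x)$. Moreover
\[
L_k|f_{k-1}(x)-f_{k-1}(z)|\le2L_kt_k^{1/2}\qquad\text{and}\qquad L_k|f(x)-f_k(x)|\le1/k.
\]
It follows that
\[
o(1)=\log\frac{|x-z|}{t_k^{f(x)}}=\log\frac{|x-z|}{t_k^{f_{k-1}(z)}}+L_k\,\omega_k(D_k(x))+o(1).
\]
The first two terms on the right both have the sign of $D_k(x)$. Hence $L_k\omega_k(|D_k(x)|)\to0$ along the sequence.

Fix an integer $M\ge1$. For $k\ge M$ we have $L_k\omega_k(t_k^M)=1/M$, so $|D_k(x)|<t_k^M$ for infinitely many $k$. The set $\{|D_k|<t_k^M\}$ lies within distance $t_k^M$ of the boundaries of $t_k^{-d}$ cubes. It is thus covered by $O(t_k^{-d-M(d-1)})$ cubes of side $t_k^M$. Therefore $\dimH\cE(\psi)\le d-1+d/M$, and we let $M\to\infty$. \qed

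\section{Examples}\label{secex}

\subsection{Approximation by rational vectors}
Let $U=(0,1)^d$. Consider the couples $(p/q,q^{-1-1/d})$, where $q\ge2$, $p\in\Z^d$, and $p/q\in[0,1]^d$ is in lowest terms. Dirichlet's theorem gives \eqref{cover}, and \eqref{sum} is clear. So Theorem~\ref{main} applies, which gives the lower bound missing in \cite[Section 5.5]{BS}.

Let us show that this system is sparse. Fix $a\in(0,1)$, put $\eta_q=q^{-1/d-a}$, and call $p/q$ \emph{bad} if $0<\operatorname{dist}(kp/q,\Z^d)\le\eta_q$ for some $1\le k<q$. Fix $k$ and let $g=q/\gcd(k,q)$. As $p$ runs over $(\Z/q\Z)^d$, the point $kp/q$ is uniformly distributed on $(g^{-1}\Z/\Z)^d$. The number of non-zero elements of this group within $\eta_q$ of $0$ is zero if $g\eta_q<1$, and at most $(3g\eta_q)^d$ otherwise. So there are $O(q^{d+1}\eta_q^d)=O(q^{d-ad})$ bad points with denominator $q$.

By the Borel--Cantelli lemma, almost every $y$ lies in only finitely many balls $B(p/q,q^{-1-1/d})$ with a bad centre. By Dirichlet's theorem, it lies in infinitely many with a centre which is not bad. If $p/q$ is not bad and $p'/q'\ne p/q$, then $|q'p/q-p'|\ge\eta_q$, so
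\[
|p/q-p'/q'|\ge\eta_q/q'\ge\max(q,q')^{-(1+1/d)(1+a)}.
\]
Hence $p/q$ is $a$-sparse, as required.

Theorem~\ref{exact}(b) now gives the following, in every dimension. Let $c:U\to(0,\infty)$ be continuous, and let $\tau:U\to(1+1/d,\infty)$ have modulus of continuity $o(1/\log(1/t))$. Then
\[
\dimH\Big\{x\in U:\ \liminf q^{\tau(x)}\,|x-p/q|=c(x)\Big\}=\frac{d+1}{\inf_U\tau},
\]
where the lower limit is taken over the fractions in lowest terms as $q\to\infty$.

\subsection{Inhomogeneous approximation}
Let $\theta$ be irrational, and consider the system $((\{n\theta\},1/n))_{n\ge2}$, with $U=(0,1)$. It satisfies \eqref{sum}. It also satisfies \eqref{cover}, since for every $x$ the inequality $\operatorname{dist}(n\theta-x,\Z)<3/n$ has infinitely many solutions $n\ge1$ \cite[Theorem 440]{HW}. So Theorem~\ref{main} holds for every irrational $\theta$. In \cite{BS}, a Diophantine condition on $\theta$ was needed to ensure $\cC_1$.

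\subsection{Systems of linear forms}
Let $m+n>2$ and $\theta\in\R^m$. For a real $m\times n$ matrix $A$, let $w(A)$ be the supremum of the $w$ such that $\operatorname{dist}(Aq-\theta,\Z^m)<|q|^{-w}$ for infinitely many $q\in\Z^n$. Put
\[
s(w)=m(n-1)+\frac{m+n}{1+w}.
\]
For $w\ge n/m$, the set $\{A:w(A)\ge w\}$ has dimension $s(w)$ \cite{Lev}, and it contains an $s(w)$-thick $G_\delta$ set \cite[Section 4]{D2}. So $h(A)=s(w(A))$ satisfies \eqref{J} with $d=mn$ and $s_0=m(n-1)$. By Theorem~\ref{general}, for every non-empty open set $\Omega$ of matrices and every upper semicontinuous $F:\Omega\to[n/m,\infty)$,
\[
\dimH\{A\in\Omega:\ w(A)=F(A)\}=m(n-1)+\frac{m+n}{1+\inf_\Omega F}.
\]

\subsection{The exponents of Mahler and Koksma}
Let $w_n$ and $w_n^*$ be these exponents on $U=(0,1)$. We use three facts from \cite[Chapters 3--5]{BugBook}: $w_n\ge w_n^*$; $w^*_n=n$ almost everywhere (Sprind\v zuk); and $\dimH\{w_n\ge w\}=(n+1)/(w+1)$ for $w\ge n$ (Bernik).

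The function $(w_n^*+1)/(n+1)$ is the rate of the system formed by the algebraic numbers $\xi\in[0,1]$ of degree at most $n$ and height $H(\xi)\ge2$, with radii $H(\xi)^{-n-1}$. As in Section~\ref{secup}, it follows that all the functions $(n+1)/(w_n^*+1)$ and $(n+1)/(w_n+1)$ satisfy \eqref{J} with $s_0=0$. By Theorem~\ref{general}, for every upper semicontinuous $f:(0,1)\to[1,\infty)$,
\[
\dimH\big\{x:\ w_n(x)=w_n^*(x)=(n+1)f(x)-1\text{ for all }n\ge1\big\}=\frac1{\inf f}.
\]

\end{document}
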